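\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathcal{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\MST}{\operatorname{MST}}
\newcommand{\MSTr}[1]{\operatorname{MST}_{\mathrm{depth}\le #1}}
\newcommand{\MSTd}[1]{\operatorname{MST}_{\mathrm{diam}\le #1}}

\begin{document}

\title{The cost of bounding the depth of spanning trees\\ and Steiner trees in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential weights. Angel, Flaxman and Wilson proved that requiring a spanning tree to have depth at most $\log_2\log n+\Delta$ raises its expected minimum weight by $O(\Delta^{-1/2})$. They asked for the true rate, and whether the increase vanishes for some finite $\Delta$. We prove that the increase is $\Theta(\Delta^{-4})$, uniformly for $1\le\Delta\le n^{1/3}$, and that the same holds under the corresponding diameter constraint. For Steiner trees with $m$ terminals and depth at most $k$, we give a formula for the expected minimum weight which is correct up to an absolute constant factor for all $n$, $m$ and $k$. It is asymptotically exact when $m=o(n)$ and $k$ is not too small. This answers another of their questions: for $m=o(n)$, the depth constraint is asymptotically free exactly when $k\ge\log_2\log(em)+(1-o(1))\log(n/m)$. We also find the limiting profile below this threshold.
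\end{abstract}

\section{Introduction}

In a complete graph with random edge weights, very shallow trees can be almost as light as the optimal tree. We measure how much is lost. For spanning trees we find the order of the loss at every depth from the threshold up to the scale of the unconstrained tree's diameter. For Steiner trees we locate the threshold for every sublinear number of terminals.

\subsection{Definitions}

The edges of $K_n$ carry independent exponential weights of mean $1$, and $\wt(T)$ is the total weight of a tree $T$. Fix a root vertex $o$. The depth of a tree containing $o$ is the largest number of edges on a path in it that starts at $o$. We write $\MST(K_n)$ for the minimum spanning tree, and $\MSTr{k}(K_n)$ and $\MSTd{k}(K_n)$ for the lightest spanning trees of depth or diameter at most $k$.

For $1\le m<n$, fix $m$ terminals other than $o$. Then $\MST(K_n,m)$ is the lightest tree containing $o$ and the terminals, and $\MSTr{k}(K_n,m)$ is the lightest such tree of depth at most $k$. Logarithms without a subscript are natural, and
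\[
L=\lfloor\log_2\log n\rfloor,\qquad \Lambda=\log(n/m).
\]

\subsection{Shallow trees on random graphs}

Frieze \cite{Frieze} showed that $\wt(\MST(K_n))\to\zeta(3)$ in probability and in expectation. Addario-Berry, Broutin and Reed \cite{ABR} showed that this tree has diameter of order $n^{1/3}$. Prompted by the cavity-method experiments of \cite{Bayati}, Angel, Flaxman and Wilson \cite{AFW} proved that the limit $\zeta(3)$ survives a depth bound of $L+\Delta$ when $\Delta\to\infty$, while the weight diverges when $\Delta\to-\infty$.

Their bound on the expected extra weight is $O(\Delta^{-1/2})$, with no lower bound other than $0$. They ask how fast the extra weight decays, and whether it is already $o(1)$ for some fixed $\Delta$. We know of no later progress on these questions. Our main theorem answers both.

\begin{theorem}\label{thm:mst}
There are constants $c,C,n_0>0$ such that if $n\ge n_0$ and $k=L+\Delta$ for an integer $1\le\Delta\le n^{1/3}$, then
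\begin{align*}
\frac{c}{\Delta^4}
&\le \E\big[\wt(\MSTd{2k+1}(K_n))-\wt(\MST(K_n))\big]\\
&\le \E\big[\wt(\MSTr{k}(K_n))-\wt(\MST(K_n))\big]\le\frac{C}{\Delta^4}.
\end{align*}
If $\Delta=o(n^{1/3})$, the lower bound also holds with high probability.
\end{theorem}

Thus $\zeta(3)$ is not attained at any fixed $\Delta$. The middle inequality holds because depth at most $k$ implies diameter at most $2k$. A different scaling exponent, for the cost of changing a given fraction of the edges of a minimum spanning tree, is studied in \cite{AlBL}.

For Steiner trees with $m=o(n)$, Bollob\'as, Gamarnik, Riordan and Sudakov \cite{BGRS} proved that the unconstrained weight is $(1+o(1))m\Lambda/n$. Put
\[
k_0=\log_2\frac{\log n}{\log(en/m)}.
\]
In \cite{AFW} the asymptotic constrained weight is found when $k_0-k\to\infty$, and also when $k\ge L+\omega\big(n/(m\log(en/m))\big)$. Whether and where there is a cutoff between these ranges is left open. For $m=\sqrt n$, the gap runs from constant depth to depth about $\sqrt n/\log n$.

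Call a pair of integers $(j,h)$ \emph{admissible} if $j\ge0$, $h\ge1$ and $j+h\le k$. Define
\[
W_{j,h}=\Big[\,n\,(mh/e)^h\Big]^{1/(h+1-2^{-j})},
\qquad
\Phi=\Phi(n,m,k)=\min_{(j,h)\text{ admissible}}W_{j,h}.
\]

\begin{theorem}\label{thm:steiner}
There are absolute constants $c,C>0$ such that for all $1\le m<n$ and $k\ge1$,
\[
c\,\Phi/n\le\E\big[\wt(\MSTr{k}(K_n,m))\big]\le C\,\Phi/n.
\]
If $m=o(n)$ and $k-k_0\to\infty$, then $n\wt(\MSTr{k}(K_n,m))/\Phi\to1$ in probability and in expectation.
\end{theorem}

\begin{corollary}\label{cor:cutoff}
Suppose that $m=o(n)$ and $(k-\log_2\log(em))/\Lambda\to\tau\in[-\infty,\infty]$. Then, in probability,
\[
\frac{\wt(\MSTr{k}(K_n,m))}{\wt(\MST(K_n,m))}\to\psi(\tau):=
\begin{cases}
\infty,&\tau\le0,\\
\tau e^{1/\tau-1},&0<\tau<1,\\
1,&\tau\ge1.
\end{cases}
\]
The ratio of the expected weights has the same limit.
\end{corollary}

Since $\psi(\tau)>1$ for $\tau<1$, the cutoff is at $\log_2\log(em)+(1+o(1))\log(n/m)$. For $m=\sqrt n$ this is $(\frac12+o(1))\log n$.

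\subsection{Proof strategy}

In the proofs we multiply all weights by $n$ and call the new weights $w$, so each has mean $n$. Let $G_t$ be the graph of edges of weight at most $t$. It is an Erd\H{o}s--R\'enyi graph of mean degree about $t$. Let $M=\MST(K_n)$, and write $T_t=T\cap G_t$ for any tree $T$. The forest $M_t$ and the graph $G_t$ have the same components as vertex sets. The letters $c$ and $C$ denote positive constants that may change from line to line.

The exponent $4$ comes from the phase transition at $t=1$. With $\eps=1/\Delta$, the graph $G_{1-\eps}$ has about $\eps^3n$ tree components of diameter about $1/\eps$. A shallow tree must break up those that are too long, and each break costs about $\eps$. This leads to the lower bound in \S\ref{sec:lower}.

For the upper bound, in \S\ref{sec:slice}, we follow the plan of \cite{AFW}: slice $M$ into subtrees of small diameter, and splice them onto a shallow core. To reach the order $\eps^4n$ we can afford only $O(\eps^3n)$ cuts and splices, and the edges involved must have weight within $O(\eps)$ of $1$ on average. We therefore cut only near-critical edges, and we build the core out of near-critical components of increasing size. The use of geometrically spaced times to control $M$ comes from \cite{ABR}. Our slicing rule is in the spirit of frozen percolation \cite{Aldous}.

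In Theorem~\ref{thm:steiner}, $j$ is the depth of a greedy tree of the kind introduced in \cite{AFW}, and $h$ is the number of edges by which each terminal reaches that tree. The construction is in \S\ref{sec:greedy}, and a matching first-moment bound is in \S\ref{sec:lower}.

\section{Greedy tree}\label{sec:greedy}

\subsection{Construction}

Suppose we have a level of $\ell$ vertices and a pool of other vertices whose edges to that level are unexamined. A \emph{greedy step} forms a new level from the $\ell'$ pool vertices with the lightest edges to the current level. If at least $n/2$ vertices remain in the pool, the heaviest of the $\ell'$ chosen edges is a sum of $\ell'$ independent exponentials of mean at most $2/\ell$. Hence
\begin{equation}\label{eq:step}
\|\text{weight of the heaviest chosen edge}\|_2\le3\ell'/\ell .
\end{equation}
Edges inside the remaining pool, and edges from it to the new level, are still unexamined. The next lemma is a rough form of the greedy estimate in \cite{AFW}.

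\begin{lemma}\label{lem:greedy}
Let $B\ge1$, $j\ge0$ and $b=B^{1-2^{-j}}\le n/50$. Greedy steps from $o$ produce a tree of depth at most $j$ and expected weight $O(B)$. It has at most $5b$ vertices, of which $\lceil b\rceil$ are in the last level.
\end{lemma}

\begin{proof}
Let $x_i=2^{i-j}B^{1-2^{-i}}$. Then $x_0\le1$, $x_j=b$, $x_i\ge2x_{i-1}$, and $x_i^2/x_{i-1}=2^{i-j+1}B$. Use the level sizes $\lceil x_i\rceil$ for those $i\le j$ with $x_i>1$. By \eqref{eq:step}, the level with index $i$ has expected weight $O(2^{i-j}B)$. Now sum over $i$.
\end{proof}

\subsection{Paths with few edges}

\begin{lemma}\label{lem:path}
Let $A$ and $U$ be disjoint vertex sets with $|A|=a\ge1$ and $|U|\ge3n/4$, and let $v\in U$. Let $D$ be the least weight of a path from $v$ through $U$ to $A$ with at most $h$ edges. Put $y=e^{-1}(n/a)^{1/h}$.
\begin{enumerate}
\item[(a)] $\|D\|_2=O(hy)$.
\item[(b)] If $h\to\infty$, $|U|=(1-o(1))n$ and $y\ge1-o(1)$, then $\E D\le(1+o(1))hy$.
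\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho=2ey\ge2$. Make greedy steps from $v$ inside $U$ with level sizes $\lceil\rho^i\rceil$, stopping at the first $i\ge0$ with $\rho^{i+1}\ge n/(20a)$. Then $i\le h-1$, and at most $n/4$ vertices have been taken from the pool. The lightest edge from the last level to $A$ is exponential with mean at most $20\rho$. Together with \eqref{eq:step}, this proves (a).

(b) We use the second moment method; compare \cite{ABL} for related counts of light paths. Let $\rho=\lceil y\sqrt h\rceil$. Make eight greedy steps from $v$ with level sizes $\rho^i$, and then eight from $A$ into the remaining pool with level sizes $a\rho^i$. Call the two last levels $S$ and $S'$. The heaviest edges of these sixteen levels have expected total weight $O(\rho)=o(hy)$. Since $a=n(ey)^{-h}$, the pool still has $N=(1-o(1))n$ vertices.

Fix $\delta>0$, and put $g=h-16$ and $x=(1+\delta)gy$. From $(ey)^h\le n$ we get $h=O(\log n)$ and $x=o(n)$. Let $\mathcal P$ be the set of $g$-edge paths from $S$ to $S'$ with interior in the pool. Call a path \emph{light} if its weight is at most $x$, which has probability $p=(1+o(1))(x/n)^g/g!$. The expected number of light paths in $\mathcal P$ is
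\[
\mu\ge a\rho^{16}(N-g)^{g-1}p\ge c\,(1+\delta/2)^g/g\to\infty .
\]

Fix $\pi\in\mathcal P$. Suppose that $\pi'\ne\pi$ shares $i\ge1$ edges with $\pi$, forming $q$ maximal subpaths. For large $n$,
\[
\Pr[\pi'\text{ light}\mid\pi\text{ light}]\le\frac{(x/n)^{g-i}}{(g-i)!}\le2p\,(gn/x)^i\le2p\,(N-g)^i .
\]
There are at most $(2g^3)^q$ ways to choose the subpaths of $\pi$ and their positions and directions in $\pi'$. Each choice prescribes $i+q$ vertices of $\pi'$, and no subpath contains both ends of $\pi'$. So each choice is consistent with at most a fraction $(N-g)^{-i}\rho^{-8q}$ of $\mathcal P$. The conditional probabilities therefore sum to at most
\[
2\mu\sum_{q\ge1}(2g^3\rho^{-8})^q=o(\mu).
\]
By Chebyshev's inequality, a light path exists with probability $1-o(1)$. By (a) and Cauchy--Schwarz, the failure event contributes $o(hy)$ to $\E D$. Hence $\E D\le x+o(hy)$, and $\delta$ was arbitrary.
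\end{proof}

\subsection{An optimization problem}

The number $W_{j,h}$ is the solution $W$ of
\begin{equation}\label{eq:W}
W^{1-2^{-j}}\Big(\frac{eW}{mh}\Big)^h=n.
\end{equation}
Equivalently,
\begin{equation}\label{eq:logW}
\log\frac{eW_{j,h}}{mh}=\frac{\Lambda+2^{-j}\log m-(1-2^{-j})\log(h/e)}{h+1-2^{-j}}.
\end{equation}
Since $(\log h)/h\le1/e$, it follows that
\begin{equation}\label{eq:Wlow}
W_{j,h}\ge\tfrac14\,mh\,e^{\Lambda/(h+1)}.
\end{equation}

\begin{lemma}\label{lem:opt}
Suppose that $m=o(n)$ and $k-k_0\to\infty$. For every fixed $C$, we have $h\to\infty$ uniformly over admissible pairs with $W_{j,h}\le C\Phi$. A minimizing pair satisfies $W_{j,h}\ge(1-o(1))mh$.
\end{lemma}

\begin{proof}
Take $j=\max(0,\lceil k_0\rceil)$, so that $2^{-j}\log m\le\Lambda+1$, and let $h\to\infty$ slowly. Then \eqref{eq:logW} gives $\log(\Phi/m)=o(\Lambda)$, and the first claim follows from \eqref{eq:Wlow}.

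For a minimizing pair, $W=W_{j,h}\le W_{j,h-1}$. By \eqref{eq:W} this means
\[
\Big(\frac{eW}{m(h-1)}\Big)^{h-1}\le\Big(\frac{eW}{mh}\Big)^h,
\]
so $eW/(mh)\ge(h/(h-1))^{h-1}\to e$.
\end{proof}

\subsection{Bounded-depth Steiner trees}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}, upper bounds]
We may assume $n\ge50$, since $\Phi\ge1/4$ and a star handles smaller $n$. Let $(j,h)$ be a minimizing pair, and put
\[
W=\Phi,\qquad b=W^{1-2^{-j}},\qquad y=W/(mh).
\]
Then $b(ey)^h=n$ and $y\ge1/4$.

Build the tree of Lemma~\ref{lem:greedy}, with $B$ chosen below. Let $A$ be its last level and $U$ the set of vertices outside it. Join each terminal in $U$ to $A$ by the path of Lemma~\ref{lem:path}. The edges that this lemma involves are still unexamined. A breadth-first tree of the union has depth at most $j+h$, and its weight is at most the total weight of the parts.

For the general bound, choose $1\le B\le\max(1,W)$ with $B^{1-2^{-j}}=\min(\max(1,b),n/50)$. Then $(n/|A|)^{1/h}=O(y)$, so the expected weight is $O(B+mhy)=O(W)$.

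For the asymptotic bound, Lemma~\ref{lem:opt} gives $h\to\infty$ and $y\ge1-o(1)$, so $b=o(n)$. Choose $B=\max(1,W/h)=o(W)$. Then $b/h\le|A|\le2b$, and hence $e^{-1}(n/|A|)^{1/h}=(1+o(1))y$. By Lemma~\ref{lem:path}(b), the expected weight is at most $O(B)+(1+o(1))mhy=(1+o(1))W$.
\end{proof}

\section{Sliced-and-spliced tree}\label{sec:slice}

Fix a small absolute constant $\eta_*$, and then a large absolute constant $K_0$. Throughout this section, $n$ is large and
\[
K_0n^{-1/3}\le\eps\le\eta_*/2 .
\]

\begin{proposition}\label{prop:main}
There is a random spanning tree $T$ of depth at most $L+C/\eps$ such that $\E[w(T)-w(M)]\le C\eps^4n$.
\end{proposition}

All spanning trees have the same number of edges, so
\begin{equation}\label{eq:account}
w(T)-w(M)\le\sum_{e\in T\setminus M}(w_e-1)_+ +\sum_{e\in M\setminus T}(1-w_e)_+ .
\end{equation}
We will bound the two sums on the right.

\subsection{Blocks}

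The diameter of a uniformly random labelled tree on $s$ vertices, divided by $\sqrt s$, converges in law to a positive random variable \cite{Szekeres}. So there are constants $\alpha,\beta>0$ such that, for every $s\ge2$, this diameter lies in $[\alpha\sqrt s,\beta\sqrt s]$ with probability at least $1/2$. An \emph{$\eta$-block} of a graph is a component that is a tree, has $s\in[\eta^{-2},2\eta^{-2}]$ vertices, and has diameter in $[\alpha\sqrt s,\beta\sqrt s]$.

\begin{lemma}\label{lem:blocks}
For each $\kappa>0$ there is $c_1>0$ such that the following holds for large $n$. If $\kappa n^{-1/3}\le\eta\le\eta_*$ and $1-2\eta\le t\le1-\eta$, then the number $X_t$ of $\eta$-blocks of $G_t$ satisfies
\[
\E X_t\ge c_1\eta^3n,\qquad \Pr[X_t<c_1\eta^3n]\le2e^{-c_1\eta^3n}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\kappa$. Let $p=1-e^{-t/n}$ and $(1-\eta)n\le N\le n$, so that $Np=1-O(\eta)$. In $G(N,p)$, a given vertex lies in a tree component of size $s\in[\eta^{-2},2\eta^{-2}]$ with probability
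\[
\binom{N-1}{s-1}s^{s-2}p^{s-1}(1-p)^{s(N-s)+\binom{s-1}{2}}
=s^{-3/2}\exp\Big[O\Big(1+\eta^2s+\frac{\eta s^2}{n}+\frac{s^3}{n^2}\Big)\Big],
\]
by Stirling's formula. The exponent on the right is $O(1)$. Given its vertex set, the tree is uniform. Summing over $s$, the vertex lies in an $\eta$-block with probability at least $c\eta$. This gives the bound on $\E X_t$.

Now reveal $\lfloor\eta^2n/2\rfloor$ components of $G_t$ in turn, each starting from an unused vertex. While at most $\eta n$ vertices have been used, each new component is a block with conditional probability at least $c\eta$. More than $\eta n$ vertices are used only if the first $\lfloor\eta n\rfloor$ vertices processed discover at least $\eta n-\eta^2n/2$ new ones. The number they discover is dominated by a binomial variable of mean at most $\eta n-\eta^2n$. Chernoff's bound, applied to this variable and to the number of blocks found, completes the proof.
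\end{proof}

\subsection{The core}

By memorylessness, there are independent exponentials $\xi_e$ of mean $n$, independent of $G_1$ and its weights, such that $w_e=1+\xi_e$ whenever $w_e>1$. In particular, $w_e\le1+\xi_e$ for every $e$.

The core will be a tree made of vertex-disjoint \emph{pieces} joined by \emph{splices}. A piece $P$ is either a single vertex, in which case we put $\eta(P)=1$, or an $\eta$-block of $G_{1-\eta}$, in which case $\eta(P)=\eta$. Either way, $P$ is a subtree of $M$, and every edge leaving $P$ has weight at least $1-\eta(P)$.

\begin{lemma}\label{lem:core}
One can construct such a tree $\core$, and a set $Z$ of its vertices, with the following properties.
\begin{enumerate}
\item[(a)] $|Z|\ge c\eps n$.
\item[(b)] Either $\core$ contains $o$ and has depth at most $L+C/\eps$, or $\core$ has diameter at most $C/\eps$.
\item[(c)] $\E\big[\sum_{\text{\rm splices }e}\xi_e+\sum_{\text{\rm pieces }P}\eta(P)\big]\le C\eps^4n$.
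\item[(d)] The construction examines only $G_1$ with its weights, and variables $\xi_e$ on edges that meet $\core\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{scales} are the numbers $\eps,2\eps,4\eps,\dots$ that are at most $\eta_*$. Call a scale $\eta$ \emph{rich} if $G_{1-\eta}$ has at least $c_1\eta^3n$ $\eta$-blocks, with $c_1$ given by Lemma~\ref{lem:blocks} for $\kappa=1$. Let $\bar\eps$ be the smallest scale such that it and all larger scales are rich. Put $\bar\eps=1$ if the largest scale is not rich. By Lemma~\ref{lem:blocks},
\[
\E\bar\eps^{\,4}\le\eps^4+C\sum_{\text{scales }\eta}\eta^4e^{-c_1\eta^3n}=O(\eps^4).
\]
Condition on $G_1$ and its weights. It suffices to obtain (c) with $\bar\eps$ in place of $\eps$.

We will apply Lemma~\ref{lem:greedy} to the weights $\xi$ with $j=L$, treating vertices as pieces. For $1\le B\le n/50$ we have $B^{2^{-L}}\le e^2$, so the last level has at least $B/e^2$ vertices. If $\bar\eps=1$, take this tree with $B=n/50$, and let $Z$ be its last level. This settles that case.

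Otherwise, put $\gamma=\min(c_1/20,1)$ and
\[
\nu(\eta)=\gamma\,\bar\eps^{\,5}n/\eta^2 .
\]
Since $K_0$ is large, $\nu(\bar\eps)\ge1$. Let $\bar\eta\ge\bar\eps$ be the largest scale with $\nu(\bar\eta)\ge1$. There are two ways to start.
\begin{itemize}
\item If $\bar\eta$ is the largest of all scales, start with the greedy tree for $B=\nu(\bar\eta)$. Its last level is the first \emph{generation}.
\item Otherwise $\nu(\bar\eta)<4$. Start with a single $\bar\eta$-block, which is the first generation.
\end{itemize}
In both cases the first generation has at least $c\nu(\bar\eta)\bar\eta^{-2}$ vertices, and the start contributes $O(\bar\eta\,\nu(\bar\eta))$ to (c).

For $\eta=\bar\eta,\bar\eta/2,\dots,\bar\eps$ in turn, consider the $\eta$-blocks of $G_{1-\eta}$ that are disjoint from all earlier pieces. Choose the $\lceil\nu(\eta)\rceil$ of them with the smallest $\xi$-edges to the previous generation, and use those edges as splices. The chosen blocks form the next generation.

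There are at most $7\nu(\eta)$ earlier pieces, and each lies within one component of $G_{1-\eta}$. Since $\nu(\eta)\le c_1\eta^3n/20$, at least $c_1\eta^3n/2$ candidate blocks remain after the choice. The previous generation has at least $c\nu(\eta)\eta^{-2}$ vertices. So the smallest $\xi$-edges from the candidates to it are independent exponentials of rate at least $c\nu(\eta)\eta^{-4}/n$. Their $\lceil\nu(\eta)\rceil$-th smallest value has expectation at most
\[
C\,\frac{\nu(\eta)}{\eta^3n}\cdot\frac{n\eta^4}{\nu(\eta)}=C\eta .
\]
This generation therefore contributes $O(\eta\nu(\eta))=O(\bar\eps^{\,5}n/\eta)$ to (c), and $O(1/\eta)$ to the depth. Summing over $\eta$ gives (b) and (c).

Let $Z$ be the last generation. Then $|Z|\ge\nu(\bar\eps)\bar\eps^{\,-2}\ge\gamma\eps n$, and (d) holds.
\end{proof}

\subsection{Slicing}

For an integer $i$, let $\eta_i=(6/5)^{|i|}\eps$, and let $J\ge1$ be the largest integer with $\eta_J\le\eta_*$. For $|i|\le J$, define
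\[
\lambda_i=\exp(\operatorname{sgn}(i)\,\eta_i),\qquad
r_i=\big\lceil(\eps\eta_i)^{-1/2}\big\rceil,\qquad
s_i=\tfrac32\eta_in .
\]
Thus $\lambda_0=1$. Put $\lambda_{-J-1}=0$, and call the interval $(\lambda_{i-1},\lambda_i]$ \emph{window} $i$. We will use
\begin{equation}\label{eq:params}
\sum_i r_i=O(1/\eps),\qquad \eta_ir_i\ge(6/5)^{|i|/2},\qquad r_i\le2\eta_i^2n/K_0^3 .
\end{equation}

We partition $M$ into subtrees, called \emph{slices}, by processing the windows in increasing order. The procedure does not refer to the core. After window $i$, the slices built so far cover a set $A_i$, and the following invariant holds:
\begin{quote}
$A_i$ is a union of components of $M_{\lambda_i}$. Every other component has diameter less than $4r_i$ and, if $i\ge1$, has fewer than $s_i$ vertices.
\end{quote}
Start with $A_{-J-1}=\emptyset$. Window $i$ is processed in three steps.
\begin{enumerate}
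\item Take the components of $M_{\lambda_{i-1}}$ outside $A_{i-1}$ as \emph{clusters}. A cluster is \emph{frozen} as soon as its diameter is at least $4r_i$. Go through the edges of $M$ with weight in window $i$, in increasing order. Whenever such an edge joins two unfrozen clusters, merge them. Each frozen cluster starts a new slice and is called a \emph{long seed}.
\item If an unfrozen cluster is joined by an edge of $M_{\lambda_i}$ to a frozen cluster or to $A_{i-1}$, add it to the slice at the other end of one such edge.
\item After step 1, no edge of $M_{\lambda_i}$ joins two unfrozen clusters. So the clusters that remain are whole components of $M_{\lambda_i}$. If $i\ge1$, each of these with at least $s_i$ vertices starts a new slice and is called a \emph{big seed}.
\end{enumerate}
The invariant is preserved. Write $i(S)$ for the window in which a seed $S$ is created. The seeds of window $i$ are determined by $G_{\lambda_i}$ and its weights, and they have diameter $O(r_i)$. Step 2 adds $O(r_i)$ to the diameter of a slice.

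After window $J$, contract each component of $M_{\lambda_J}$ outside $A_J$ to a point. In the resulting tree, run breadth-first search from $A_J$ for $\lceil\eps^{-1/2}\rceil$ steps, adding each component to the slice from which it is reached. Each component that is not reached becomes a slice on its own, called \emph{stray}. Since $r_J=O(\eps^{-1/2})$, it follows from \eqref{eq:params} that \emph{every slice has diameter $O(1/\eps)$}.

An edge of $M$ between different slices is a \emph{cut}. A component of $M_{\lambda_i}$ outside $A_i$ is never divided later. So the cuts of weight at most $\lambda_i$ lie inside $A_i$, where they form a forest on the slices existing after window $i$. Their number is at most the number of seeds $S$ with $i(S)\le i$. Consequently
\begin{equation}\label{eq:cuts}
\sum_{\text{cuts }e}(1-w_e)_+=\int_0^1\#\{\text{cuts of weight}\le t\}\,dt
\le\sum_S(1-\lambda_{i(S)-1})_+\le C\sum_S\eta_{i(S)} .
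\end{equation}

\subsection{Counting the seeds}

We need a tail bound of Bollob\'as and Riordan \cite[Theorem~4 and the remarks after it]{BR}. Fix $\delta>0$, and suppose that $0<\theta\le1$ and that $\theta^3N$ is large enough. Then, with probability at least $1-e^{-c_\delta\theta^3N}$, the graph $G(N,(1+\theta)/N)$ has a component with at least $(1-\delta)\varrho(\theta)N$ vertices. Here $\varrho(\theta)$ is the survival probability of a Poisson$(1+\theta)$ branching process, and $\varrho(\theta)\sim2\theta$ as $\theta\to0$.

Since $\eta_*$ is small and $K_0$ is large, this has the following consequence. For $1\le i\le J$ and any fixed set $F$ of at most $\eta_in/100$ vertices,
\begin{equation}\label{eq:giant}
\Pr[\,G_{\lambda_i}-F\text{ has no component of size}\ge s_i\,]\le e^{-c\eta_i^3n}.
\end{equation}

\begin{lemma}\label{lem:seeds}
$\displaystyle\E\sum_{\text{\rm seeds }S}\Big(\eta_{i(S)}+\frac1{\eps|S|}\Big)\le C\eps^4n$.
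\end{lemma}

\begin{proof}
Fix a window $i$, and abbreviate $\eta=\eta_i$, $\lambda=\lambda_i$ and $r=r_i$.

\smallskip\noindent\emph{Big seeds.}
Let $i\ge1$, and let $Y$ count the components of $G_\lambda$ with at least $s=\frac54\eta n$ vertices. Note that $s=s_{i-1}$ when $i\ge2$. Reveal components one at a time until the first such component is found. The rest is a random graph of mean degree at most $\lambda(1-s/n)\le e^{-\eta/4}$. In it, the component of a given vertex has expected size $O(1/\eta)$. Hence
\[
\E(Y-1)_+\le\frac{Cn}{\eta s^2}\le\frac{C}{\eta^3n}.
\]
There are at most $Y$ big seeds in window $i$. If $i\ge2$ and $G_{\lambda_{i-1}}$ has a component of size at least $s_{i-1}$, then that component lies in $A_{i-1}$, and there are at most $Y-1$ big seeds. By \eqref{eq:giant}, the expected number of big seeds is at most $\mathbf 1_{i=1}+C/(\eta^3n)$.

Each big seed contributes $O(\eta)$ to the sum in the lemma. Over all windows, big seeds contribute $O(\eps+1/(\eps^2n))$, which is $O(\eps^4n)$ because $\eps^3n\ge1$.

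\smallskip\noindent\emph{The number of long seeds.}
Let $q_l$ be the probability that a given vertex starts a path of $l$ edges in $G_\lambda$. Condition on the graph with that vertex deleted, and apply Jensen's inequality. This gives
\[
q_l\le1-e^{-\lambda q_{l-1}},\qquad\text{and hence}\qquad
\frac1{q_l}\ge\frac1{\lambda q_{l-1}}+\frac12 .
\]
Since $\lambda\le e^\eta$ and $r\ge1/\eta$, we obtain $q_r=O(\eta)$.

A long seed $S$ of window $i$ contains a path of $4r$ edges of $G_\lambda$. So it contains at least $r$ paths $\pi$ with $r$ edges that have the following properties.
\begin{enumerate}
\item[(i)] All edges of $\pi$ are in $G_\lambda$.
\item[(ii)] In $G_\lambda-E(\pi)$ there are edge-disjoint paths of $r$ edges starting at the two ends of $\pi$.
\end{enumerate}
Moreover, $S$ is a union of components of $G_{\lambda_{i-1}}$ lying outside $A_{i-1}$. So each such $\pi$ also satisfies the event
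\begin{itemize}
\item[$\mathcal D$:] if $i\ge2$, no vertex of $\pi$ is in a component of $G_{\lambda_{i-1}}-E(\pi)$ of size at least $s_{i-1}$.
\end{itemize}
If in addition $|S|\le v$, then $\pi$ satisfies the event
\begin{itemize}
\item[$\mathcal D_v$:] the components of $G_{\lambda_{i-1}}-E(\pi)$ that meet $\pi$ have at most $v$ vertices in total.
\end{itemize}

For a fixed $\pi$, event (i) has probability at most $(\lambda/n)^r$ and is independent of the other events. Event (ii) has probability at most $q_r^2$, by the van den Berg--Kesten inequality. It is decreasing in the weights, while $\mathcal D$ and $\mathcal D_v$ are increasing, so Harris's inequality makes it negatively correlated with each of them. (See \cite[Chapter~2]{Grimmett} for both inequalities.)

Let $N$ be the number of long seeds of window $i$, and $N_v$ the number of them with at most $v$ vertices. There are at most $n^{r+1}$ choices of $\pi$, and $nq_r^2/r=O(\eta^3n)$. Therefore
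\begin{equation}\label{eq:count}
\E N\le C\eta^3n\,\lambda^r\Pr[\mathcal D],\qquad
\E N_v\le C\eta^3n\,\lambda^r\Pr[\mathcal D_v].
\end{equation}

For $i<0$ we have $\lambda^r=e^{-\eta r}$, and for $i=0,1$ we have $\eta r=O(1)$. For $i\ge2$, apply \eqref{eq:giant} at index $i-1$ with $F=V(\pi)$. If the large component exists, then $\mathcal D$ forbids all edges of $G_{\lambda_{i-1}}$ between it and $\pi$. Using \eqref{eq:params} with $K_0$ large,
\[
\Pr[\mathcal D]\le e^{-rs_{i-1}/n}+e^{-c\eta^3n}\le2e^{-5\eta r/4}.
\]
So in every window,
\begin{equation}\label{eq:N}
\E N\le C\eta^3n\,e^{-\eta r/4}.
\end{equation}

\smallskip\noindent\emph{The sizes of long seeds.}
Suppose that $i>-J$, so that $\lambda_{i-1}\ge1-2\eta$. Put $v_0=1/(8\eta^2)$, and let $v\le v_0/2$. Explore $G_{\lambda_{i-1}}-E(\pi)$ from the $r+1$ vertices of $\pi$, processing one vertex at a time. While at most $v\le\eta n$ vertices have been found, the numbers of new vertices found at successive steps dominate independent binomial variables of mean $1-4\eta$.

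On $\mathcal D_v$ the exploration ends within $v$ steps. So some partial sum of the first $\lfloor v\rfloor$ binomials falls below its mean by at least $r-4\eta v\ge r/2$. The maximal form of Chernoff's bound gives
\[
\Pr[\mathcal D_v]\le e^{-r^2/(8v)}=e^{-(\eta r)^2v_0/v}.
\]
Since $\lambda^r\le e^{\eta r}$ and $\eta r\ge1$, it follows from \eqref{eq:count} that
\[
\E N_{2^{-l}v_0}\le C\eta^3n\exp(-2^{l-1}\eta r)\qquad(l\ge1).
\]
Summing over the long seeds of window $i$,
\begin{equation}\label{eq:inverse}
\E\sum_S\frac1{|S|}\le\frac2{v_0}\E N+\sum_{l\ge1}\frac{2^{l+1}}{v_0}\E N_{2^{-l}v_0}\le C\eta^5n\,e^{-\eta r/4}.
\end{equation}
For $i=-J$ the final bound follows directly from \eqref{eq:N}, because $\eta$ is then bounded below by a constant.

By \eqref{eq:N}, \eqref{eq:inverse} and \eqref{eq:params}, the long seeds of all windows contribute at most
\[
C\eps^4n\sum_{i\in\mathbb Z}(6/5)^{5|i|}\exp\big(-\tfrac14(6/5)^{|i|/2}\big)=O(\eps^4n).\qedhere
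\]
\end{proof}

\begin{lemma}\label{lem:stray}
A given vertex lies in a stray slice with probability at most $Ce^{-c/\sqrt\eps}$.
\end{lemma}

\begin{proof}
Condition on $G_{\lambda_J}$ and its weights. Except with probability $e^{-cn}$, this graph has a component $Q$ of size at least $s_J\ge cn$, and $Q\subseteq A_J$.

Start from the component of the given vertex. Repeatedly add the lightest edge leaving the current set, together with the component of $G_{\lambda_J}$ at its far end. These edges belong to $M$. By symmetry, the far endpoint of each is conditionally uniform among the vertices outside the current set. So, until $Q$ is reached, each step reaches it with probability at least $c$. If $Q$ is reached within $\lceil\eps^{-1/2}\rceil$ steps, the vertex is not in a stray slice.
\end{proof}

\subsection{Splicing}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Root $M$ at $o$. Every subtree of $M$ then has a \emph{top}, its vertex closest to $o$. Start with $\core$, and attach each slice $P$ as follows.
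\begin{itemize}
\item If $P$ is disjoint from $\core$, add $P$ together with the lightest edge from $P$ to $Z$. This edge is a new splice.
\item If $P$ meets $\core$, add each component $Q$ of $P-V(\core)$ together with one edge of $P$ joining $Q$ to $\core$. Use the parent edge of the top of $Q$ whenever that edge belongs to $P$.
\end{itemize}
The result is a spanning tree $T$ in which every vertex is within $O(1/\eps)$ edges of $\core$. In either case of Lemma~\ref{lem:core}(b), $T$ has depth at most $L+C/\eps$ from $o$.

Consider the edge of $M$ from a vertex $x$ to its parent. If $x\in\core$, this edge can be missing from $T$ only when $x$ is the top of its piece. If $x\notin\core$, it can be missing only when $x$ is the top of its slice, and then it is a cut. So the second sum in \eqref{eq:account} is at most
\[
\sum_{\text{pieces }P}\eta(P)+\sum_{\text{cuts }e}(1-w_e)_+ .
\]
By Lemma~\ref{lem:core}(c), \eqref{eq:cuts} and Lemma~\ref{lem:seeds}, this has expectation $O(\eps^4n)$.

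Every edge of $T\setminus M$ is a splice. The splices inside $\core$ are covered by Lemma~\ref{lem:core}(c). For a slice with seed $S$, we bound the weight of its splice by that of the lightest edge from $S$ to $Z$.

Fix a window $i$ and put $\lambda=\max(\lambda_i,1)$. Condition on $G_\lambda$ with its weights, and on everything examined in building $\core$. This determines $\core$, $Z$, and the seeds of window $i$. Let $S$ be one of these seeds that is disjoint from $\core$. By Lemma~\ref{lem:core}(d), either some edge from $S$ to $Z$ has weight at most $\lambda$, or the weights of all these edges are $\lambda$ plus independent exponentials of mean $n$. So the lightest such edge $e$ satisfies, conditionally,
\[
\E(w_e-1)_+\le\lambda-1+\frac{n}{|S||Z|}\le C\Big(\eta_i+\frac1{\eps|S|}\Big).
\]
By Lemma~\ref{lem:seeds}, these splices contribute $O(\eps^4n)$.

Finally, consider the stray slices. For $x\notin\core$, the least value of $\xi_e$ on an edge from $x$ to $Z$ is, given the core, exponential with mean $O(1/\eps)$. By Cauchy--Schwarz and Lemma~\ref{lem:stray}, the splices of stray slices contribute at most $Cn\eps^{-1}e^{-c/\sqrt\eps}=O(\eps^4n)$.
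\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}, upper bound]
If $\Delta$ exceeds a large constant, apply Proposition~\ref{prop:main} with $\eps=\max(C/\Delta,K_0n^{-1/3})$. This is $O(1/\Delta)$ because $\Delta\le n^{1/3}$. For bounded $\Delta$, use the upper bound of Theorem~\ref{thm:steiner} with $m=n-1$, noting that $W_{L,1}\le e^2n$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The top levels are small}

The following lemma is a version, for whole trees, of the expansion estimate in \cite{AFW}. We use repeatedly that $N$ given edges have total weight at most $W$ with probability at most $(W/n)^N/N!$.

\begin{lemma}\label{lem:top}
For every $\delta>0$ there is $C_0\ge2e^2$ such that, with probability at least $1-\delta$, every tree rooted at $o$ with $\sigma\ge2$ vertices, $I$ of which have children, has weight at least $\sigma^2/(C_0I)$. For a suitable absolute constant $C_0$, with high probability the same bound holds for all roots and all $\sigma\ge\sqrt n$.
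\end{lemma}

\begin{proof}
Put $N=\sigma-1$. For a given root there are at most $(n^N/N!)\,2^NI^N$ such trees. The expected number with weight below $\sigma^2/(C_0I)$ is therefore at most $(8e^2/C_0)^N$. Sum over $I\le N$ and over $N$, and for the second statement also over the root.
\end{proof}

Suppose the first event of the lemma holds, and let a tree rooted at $o$ have weight at most $W$, where $C_0W\ge1$. Let $\sigma_i$ be the number of its vertices of depth at most $i$. Applying the lemma to the tree truncated at depth $i$ gives $\sigma_i^2\le C_0W\sigma_{i-1}$. By induction,
\begin{equation}\label{eq:top}
\sigma_i\le b_i:=(C_0W)^{1-2^{-i}} .
\end{equation}
On the second event, \eqref{eq:top} holds for every root when $W=3n$, since then $b_i\ge\sqrt n$ for $i\ge1$.

\subsection{Spanning trees}

\begin{proof}[Proof of Theorem~\ref{thm:mst}, lower bound]
Write $\operatorname{comp}(\cdot)$ for the number of components. Every spanning tree $T$ satisfies $w(T)=\int_0^\infty(\operatorname{comp}(T_t)-1)\,dt$, a formula familiar from \cite{AB}. Hence
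\[
w(T)-w(M)=\int_0^\infty\big(\operatorname{comp}(T_t)-\operatorname{comp}(G_t)\big)\,dt .
\]
The integrand is at least the number of tree components of $G_t$ that are not contained in $T$.

Let $T=\MSTd{2k+1}(K_n)$, rooted at a central vertex so that its depth is at most $k+1$. Let $D$ be a large constant integer and put $i=L-\Delta-D$. Let $H$ be the set of vertices of depth at most $i$, which is empty if $i<0$. A path in $T$ that avoids $H$ has at most $2(k+1-i)=4\Delta+2D+2$ edges. Put
\[
\eta=\frac{\alpha}{4\Delta+2D+3}.
\]
An $\eta$-block has diameter at least $\alpha/\eta$. So if it avoids $H$, it is not contained in $T$. With $X_t$ as in Lemma~\ref{lem:blocks},
\begin{equation}\label{eq:lower}
w(T)-w(M)\ge\int_{1-2\eta}^{1-\eta}(X_t-|H|)_+\,dt .
\end{equation}
For large $n$ that lemma applies with $\kappa=\alpha/5$, so $c_1$ does not depend on $D$.

If $i<0$, then \eqref{eq:lower} gives $\E[w(T)-w(M)]\ge c_1\eta^4n$, which is the required bound in expectation.

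It remains to prove the bound with high probability when $\eta^3n\to\infty$. This covers $\Delta=o(n^{1/3})$. It also gives the bound in expectation when $i\ge0$, since then $\Delta\le L$.

By Lemma~\ref{lem:blocks}, Fubini's theorem and Markov's inequality, with high probability $X_t\ge c_1\eta^3n$ on at least half of the interval in \eqref{eq:lower}. With high probability, also $w(M)\le2n$ \cite{Frieze} and the second event of Lemma~\ref{lem:top} holds. If $w(T)>3n$, the extra weight is at least $n$. Otherwise $H$ is empty, or else \eqref{eq:top} gives
\[
|H|\le3C_0n^{1-2^{-i}}\le3C_0n\exp(-2^{\Delta+D})\le c_1\eta^3n/2 .
\]
The last inequality holds for all $\Delta\ge1$ once $D$ is large enough. Then \eqref{eq:lower} gives $w(T)-w(M)\ge c_1\eta^4n/4$.
\end{proof}

\subsection{Steiner trees}

We count light trees, as was done for unconstrained Steiner trees in \cite{BGRS}, but we keep track of the restriction \eqref{eq:top} on their top levels.

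\begin{lemma}\label{lem:count}
For every $\delta>0$ there is $K_1\ge1$ such that, for all $n$, $m$ and $k$, with probability at least $1-2\delta$ every Steiner tree of depth at most $k$ has weight greater than
\[
W:=\min_{(j,h)\text{ \rm admissible}}(K_1h^5)^{-1/h}\,W_{j,h}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:W}, every admissible pair satisfies
\begin{equation}\label{eq:slack}
W^{1-2^{-j}}\Big(\frac{eW}{mh}\Big)^h\le\frac{n}{K_1h^5}.
\end{equation}
Take $C_0$ from Lemma~\ref{lem:top}, and suppose the first event of that lemma holds.

Consider a Steiner tree of depth at most $k$ and weight at most $W$. Prune it so that all its non-root leaves are terminals. Each level then has at most $m$ vertices. If the tree has $N$ edges, then $m\le N\le C_0W$ by Lemma~\ref{lem:top}, and \eqref{eq:top} holds. In particular $b_k>m$. So there is a least $j\ge0$ with $b_{j+1}>m$, and it satisfies $j\le k-1$ and $b_j\le m$. This $j$ is not random.

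Divide the $N$ non-root vertices into three zones:
\begin{itemize}
\item $s\le m$ vertices in levels $1,\dots,j$;
\item $\ell\le m$ vertices in level $j+1$;
\item $N'\le m(k-j-1)$ vertices in deeper levels.
\end{itemize}
We bound the expected number $E$ of trees of weight at most $W$ that obey these restrictions and have given values of $s,\ell,N'$. Put
\[
\nu=N/m,\qquad x=eW/N,\qquad h=\lceil N'/m\rceil+1 .
\]
The pair $(j,h)$ is admissible, $\max(1,h-2)\le\nu\le h+1$, and $x\ge1/C_0$.

The non-terminal vertices can be chosen in at most $n^{N-m}/(N-m)!$ ways, and the zones in $N!/(s!\,\ell!\,N'!)$ ways. For the first zone, choose which of its vertices have depth less than $j$, and then choose the parents. This gives at most $(2b_{j-1})^s$ possibilities, to be read as $1$ when $j=0$. Parents for the second zone can be chosen in at most $b_j^\ell$ ways.

Each non-terminal in the second or third zone has a child in the third zone. Choose one such child for each of them. This leaves $f\le m$ vertices of the third zone, whose parents we choose freely. The number of possibilities is at most $(N'!/f!)N^f\le N'!\,(e\nu)^m$.

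Multiply these counts by $(W/n)^N/N!$, and use $1/(N-m)!\le N^m(e/N)^N$. We obtain
\[
E\le\Big(\frac{e\nu^2m}{n}\Big)^m x^{N'}\cdot\frac{(2xb_{j-1})^s}{s!}\cdot\frac{(xb_j)^\ell}{\ell!}.
\]
For $s\ge1$ we have $x\le eW/s$ and $C_0Wb_{j-1}=b_j^2\le m^2$. So
\[
\frac{(2xb_{j-1})^s}{s!}\le(m^2/s^2)^s\le e^m .
\]
Next, $C_0Wb_j=b_{j+1}^2>m^2$ gives $xb_j/m\ge1/(C_0\nu)$. So
\[
\frac{(xb_j)^\ell}{\ell!}\le e^m\max(1,xb_j/m)^m\le(eC_0\nu xb_j/m)^m .
\]
Finally, $b_j\le C_0W^{1-2^{-j}}$ and
\[
x^{1+N'/m}\le C_0x^h\le27C_0\Big(\frac{eW}{mh}\Big)^h .
\]
Combining these bounds with \eqref{eq:slack},
\[
E^{1/m}\le\frac{C'h^3}{n}\,W^{1-2^{-j}}\Big(\frac{eW}{mh}\Big)^h\le\frac{C'}{K_1h^2},
\]
where $C'$ depends only on $C_0$.

Each value of $h$ arises from at most $(m+1)^3\le8^m$ triples $(s,\ell,N')$. The total expected number of trees is thus at most $\sum_{h\ge1}(8C'/(K_1h^2))^m$. This is at most $\delta$ when $K_1$ is large.
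\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}, lower bounds]
The factor $(K_1h^5)^{-1/h}$ is bounded below by a positive constant depending only on $K_1$. Taking $\delta=1/4$ gives the general lower bound.

The same factor tends to $1$ as $h\to\infty$. So if $m=o(n)$ and $k-k_0\to\infty$, Lemma~\ref{lem:opt} shows that $W=(1-o(1))\Phi$ for each fixed $\delta$. Thus the rescaled weight is at least $(1-o(1))\Phi$ with high probability. Its expectation is at most $(1+o(1))\Phi$, so both forms of convergence follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
Put $L_m=\log_2\log(em)$, and first suppose that $\tau>0$. Since $\log n\le\log(em)\log(en/m)$, we have $k_0\le L_m$. So $k-k_0\to\infty$, and Theorem~\ref{thm:steiner} applies.

Take $j=\lceil L_m\rceil$ and $h=(\min(\tau,1)+o(1))\Lambda$, with $j+h\le k$. Then \eqref{eq:logW} gives $\Phi\le(\psi(\tau)+o(1))m\Lambda$.

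Conversely, let $(j,h)$ be a minimizing pair. Since $W_{j,h}=O(m\Lambda)$, \eqref{eq:Wlow} forces $h=\Theta(\Lambda)$. Then \eqref{eq:logW} forces $2^{-j}\log(em)=O(\Lambda)$. Hence $j\ge L_m-O(\log\Lambda)$ and $h\le(\tau+o(1))\Lambda$. By \eqref{eq:logW} again,
\[
\Phi\ge(1-o(1))\,mh\,e^{\Lambda/h-1}\ge(\psi(\tau)-o(1))\,m\Lambda,
\]
because $te^{1/t-1}$ decreases on $(0,1]$ and has its minimum value $1$ at $t=1$.

The unconstrained tree is the case $k=n$, for which $\tau=\infty$, so its weight is $(1+o(1))m\Lambda/n$. This proves the corollary for $\tau>0$. The case $\tau\le0$ follows by monotonicity in $k$, since $\psi(\tau)\to\infty$ as $\tau\downarrow0$.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:mst} identifies the exponent but not the constant. We do not know whether $\Delta^4$ times the expected extra weight converges when $1\ll\Delta\ll n^{1/3}$. Nor do we know whether, for fixed $\Delta$, the weight converges along sequences on which the fractional part of $\log_2\log n$ converges, a possibility raised in \cite{AFW}.

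For $m=o(n)$, Theorem~\ref{thm:steiner} and the small-depth formula of \cite{AFW} together give the asymptotic weight of the bounded-depth Steiner tree except when $|k-k_0|$ stays bounded. In that window we have determined it only up to a constant factor. When $m/n$ tends to a constant in $(0,1)$, the analogue of the exponent $4$ also remains to be found.

\begin{thebibliography}{99}

\bibitem{ABL} L. Addario-Berry, N. Broutin and G. Lugosi. The longest minimum-weight path in a complete graph. \emph{Combin. Probab. Comput.} 19 (2010), 1--19.

\bibitem{ABR} L. Addario-Berry, N. Broutin and B. Reed. Critical random graphs and the structure of a minimum spanning tree. \emph{Random Structures Algorithms} 35 (2009), 323--347.

\bibitem{Aldous} D. Aldous. The percolation process on a tree where infinite clusters are frozen. \emph{Math. Proc. Cambridge Philos. Soc.} 128 (2000), 465--477.

\bibitem{AlBL} D. Aldous, C. Bordenave and M. Lelarge. Near-minimal spanning trees: a scaling exponent in probability models. arXiv:math/0609547.

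\bibitem{AFW} O. Angel, A. D. Flaxman and D. B. Wilson. A sharp threshold for minimum bounded-depth and bounded-diameter spanning trees and Steiner trees in random networks. \emph{Combinatorica} 32 (2012), 1--33. arXiv:0810.4908.

\bibitem{AB} F. Avram and D. Bertsimas. The minimum spanning tree constant in geometrical probability and under the independent model: a unified approach. \emph{Ann. Appl. Probab.} 2 (1992), 113--130.

\bibitem{Bayati} M. Bayati, C. Borgs, A. Braunstein, J. Chayes, A. Ramezanpour and R. Zecchina. Statistical mechanics of Steiner trees. \emph{Phys. Rev. Lett.} 101 (2008), 037208.

\bibitem{BGRS} B. Bollob\'as, D. Gamarnik, O. Riordan and B. Sudakov. On the value of a random minimum weight Steiner tree. \emph{Combinatorica} 24 (2004), 187--207.

\bibitem{BR} B. Bollob\'as and O. Riordan. Exploring hypergraphs with martingales. \emph{Random Structures Algorithms} 50 (2017), 325--352. arXiv:1403.6558.

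\bibitem{Frieze} A. M. Frieze. On the value of a random minimum spanning tree problem. \emph{Discrete Appl. Math.} 10 (1985), 47--56.

\bibitem{Grimmett} G. Grimmett. \emph{Percolation}, second edition. Springer, 1999.

\bibitem{Szekeres} G. Szekeres. Distribution of labelled trees by diameter. In \emph{Combinatorial Mathematics X}, Lecture Notes in Math. 1036, Springer, 1983, 392--397.

\end{thebibliography}

\end{document}
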